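\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\kbar}{\bar{k}}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ob}{ob}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
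\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\title{The gonality of curves over large finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a curve of genus $g$ over a sufficiently large finite field, or over a pseudo-algebraically closed field, has gonality at most $\lfloor g/2\rfloor+3\mu$, where $\mu$ is the largest multiplicity of a point on its theta divisor. The Brill--Noether bound therefore holds over the ground field up to an error $o(g)$, unless the curve carries a linear series whose Brill--Noether number is of order $-g^2$. The proof uses the cup product on the variety of pencils to single out one of its irreducible components.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Intersection theory produces special divisors on a curve, but it says little about the field over which they are defined. When that field is large and finite, the Lang--Weil estimates reduce the question to geometry: one needs an irreducible family of special divisors that is preserved by the Galois group. Such a family is easy to find when the Brill--Noether variety is irreducible. On a special curve that variety may have many components, and it is not clear that any of them is preserved.

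Let $C$ be a smooth, projective, geometrically connected curve of genus $g\geq2$ over a field $k$. Its \emph{gonality} $\gon_k(C)$ is the least degree of a nonconstant $k$-morphism $C\to\PP^1$. If $k$ is algebraically closed, the existence theorem of Brill--Noether theory \cite{KL} gives
\begin{equation}\label{eq:BN}
\gon_k(C)\leq\lceil g/2\rceil+1,
\end{equation}
with equality for a general curve. We study how much of \eqref{eq:BN} survives over a finite field.

The published bounds that apply to all curves over $\FF_q$ are about twice as large. A theorem of F.~K.~Schmidt implies that the gonality is at most $g+1$, and Faber, Grantham and Howe lowered this to $g$ for $g\geq5$ \cite{FGH}. Castryck and Tuitman \cite[Section 2.1]{CT} record the search for tighter bounds as an open problem. They expect the answer to be $\lceil g/2\rceil+1+\varepsilon$ with $\varepsilon$ small, perhaps with $\varepsilon\leq1$ once $q$ is large. For large $q$, this is true of curves that satisfy the Gieseker--Petri theorem \cite{Gieseker}. Indeed, their positive-dimensional varieties of pencils are smooth, and are connected by a theorem of Fulton and Lazarsfeld \cite{FL}.

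Our main result makes no generality assumption. Put
\[
\mu(C)=\max\{h^0(L)\mid L\in\Pic^{g-1}(C_{\kbar})\}.
\]
By Riemann's singularity theorem, this is the largest multiplicity of a point on the theta divisor. Recall that a field is \emph{pseudo-algebraically closed} (PAC) if every geometrically integral variety over it has a rational point.

\begin{maintheorem}\label{thm:gonality}
For every $g\geq2$ there is a constant $q_0(g)$ with the following property. If $k$ is a PAC field or a finite field with more than $q_0(g)$ elements, then every curve $C$ of genus $g$ over $k$ satisfies
\[
\gon_k(C)\leq\lfloor g/2\rfloor+3\mu(C).
\]
\end{maintheorem}

\noindent The characteristic is arbitrary. A general curve has $\mu(C)=\lfloor\sqrt g\rfloor$ and attains \eqref{eq:BN}, so the coefficient $1/2$ is optimal. The error term is controlled by the Brill--Noether numbers $\rho(g,r,d)=g-(r+1)(g-d+r)$ of the linear series on the curve.

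\begin{maincorollary}\label{cor:rho}
Let $k$ and $C$ be as in Theorem~\ref{thm:gonality}, and suppose that every linear series on $C_{\kbar}$ has Brill--Noether number at least $-R$. Then
\[
\gon_k(C)\leq g/2+3\sqrt{g+R}.
\]
In particular, $\gon_k(C)\leq(1/2+o(1))g$ whenever $R=o(g^2)$.
\end{maincorollary}

\noindent For comparison, a count of parameters predicts that linear series with $\rho<-3g$ do not occur at all, while Clifford's theorem allows one to take $R=g^2/4$ for every curve. So the corollary gives the expected leading term except for curves that come within a constant factor of Clifford's extreme.

Both statements follow from a geometric theorem about the scheme $G^1_D(C)$ of pencils of degree $D$. It involves a finer invariant, the \emph{defect} $\nu(C)$, which measures how many base-point-free pencils are strongly obstructed (Definition~\ref{def:defect}). We show in Proposition~\ref{prop:mu} that $0\leq\nu(C)\leq3\mu(C)-2$.

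\begin{maintheorem}\label{thm:component}
Let $C$ be a curve of genus $g\geq2$ with a rational point over an arbitrary field $k$, and let $D\geq\lfloor g/2\rfloor+2+\nu(C)$. Then $G^1_D(C)$ has a nonempty open $k$-subscheme that is smooth and geometrically irreducible of dimension $2D-g-2$.
\end{maintheorem}

\noindent The scheme $G^1_D(C)$ itself can be reducible and of excess dimension in this range (Example~\ref{ex:excess}). Theorem~\ref{thm:component} sometimes gives a bounded error term. For instance, suppose that the obstructed base-point-free pencils on $C$ form a family of dimension at most $1$. Then the gonality over the fields of Theorem~\ref{thm:gonality} is at most $\lfloor g/2\rfloor+6$, whatever the degrees of those pencils and however the Galois group permutes them.

Our main tool is the \emph{discriminant} $\delta=c_1^2-4c_2$ of the tautological bundle on the variety of pencils. This class is unaffected by base points. As a result, a low power of $\delta$ vanishes on the locus of strongly obstructed pencils, even though that locus may have very large dimension. A Lefschetz theorem then shows that exactly one connected component of the complement supports this power of $\delta$, in a sense made precise in Proposition~\ref{prop:unique}. Adding a few general base points moves that component into the smooth locus.

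Several ingredients are borrowed. The Lefschetz theorem is due over $\mathbb{C}$ to Fulton and Lazarsfeld \cite{FL}, and was developed further by Debarre \cite{Debarre}. The weight argument of Lemma~\ref{lem:weights} is Deligne's \cite{HodgeIII}. Our use of cup products is in the spirit of Lusternik--Schnirelmann theory, and removing obstructions by adding base points is analogous to attaching teeth to a comb \cite{KMM}. Geometrically irreducible subvarieties of degenerate fibers were found, by different methods, by Koll\'ar \cite{Kollar} for Fano varieties and by Starr \cite{Starr} for rationally connected varieties.

We do not prove the full expectation of Castryck and Tuitman. When $\nu(C)$ is proportional to $g$, our bound does not have leading term $g/2$, and it may be weaker than the trivial bound $g$. Remark~\ref{rem:remaining} describes the curves that remain. It would also be interesting to remove the dependence of $q_0$ on $g$, and to treat linear series of higher rank.

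\section{Preliminaries}\label{sec:prelim}

Throughout, $C$ is a curve of genus $g\geq2$ over $k$ with a rational point $p$. We write $K$ for its canonical class and $C_m$ for its $m$-th symmetric product, and we use additive notation for line bundles. Points, components and cohomology groups are taken over $\kbar$ unless we say otherwise. The empty set has dimension $-1$.

Cohomology means \'etale cohomology with coefficients in $\Ql$, where $\ell$ is invertible in $k$. We omit Tate twists. Besides the usual formalism, we use two theorems.
\begin{itemize}
\item (Artin \cite[Expos\'e XIV]{SGA4}.) If $\mathcal F$ is a constructible sheaf on an affine variety $X$, then $H^i(X,\mathcal F)=0$ for $i>\dim\operatorname{supp}\mathcal F$.
\item (Deligne \cite{WeilII}.) If $X$ is separated and of finite type over a finite field, then the eigenvalues of Frobenius on $H^j_c(X)$ have weight at most $j$. They have weight exactly $j$ if $X$ is smooth and projective.
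\end{itemize}

\subsection{Varieties of pencils}\label{sec:pencils}

The facts in this subsection can be found in \cite[Chapters III and IV]{ACGH}, and their proofs do not depend on the characteristic.

A \emph{pencil} of degree $d$ is a pair $(L,V)$, where $L$ is a line bundle of degree $d$ and $V\subset H^0(L)$ has dimension $2$. Pencils are parametrized by a projective $k$-scheme $G_d=G^1_d(C)$, constructed as follows. Let $J=\Pic^d(C)$, let $\pi\colon C\times J\to J$ be the projection, and let $\cL$ be the Poincar\'e bundle that is trivial along $\{p\}\times J$. For $n\geq1$ with $d+n\geq2g-1$, the sheaves
\[
E=\pi_*\cL(np),\qquad F=\pi_*\bigl(\cL(np)/\cL\bigr)
\]
are vector bundles of ranks $r=d+n+1-g$ and $n$. The natural map $u\colon E\to F$ has kernel $H^0(L)$ at the point $L\in J$. Let $\GG=\Gr(2,E)$, with tautological subbundle $U$. Then $G_d\subset\GG$ is the zero scheme of $U\to F$. Every component of $G_d$ therefore has dimension at least
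\[
\rho(d):=\dim\GG-2n=2d-g-2.
\]

Every pencil is uniquely of the form $P=(A+X,V)$, where $X$ is its base divisor and $(A,V)$ is a base-point-free pencil, called its \emph{moving part}. By the base-point-free pencil trick, the kernel of the Petri map $V\otimes H^0(K-A-X)\to H^0(K)$ has dimension
\[
\ob(P):=h^0(K-2A-X).
\]
The Zariski tangent space at $P$ satisfies
\begin{equation}\label{eq:tangent}
\dim T_PG_d=\rho(d)+\ob(P).
\end{equation}
We call $P$ \emph{unobstructed} if $\ob(P)=0$. By \eqref{eq:tangent}, the unobstructed pencils are exactly the points at which $G_d$ is smooth of dimension $\rho(d)$. They form an open $k$-subscheme $G_d^{\mathrm{un}}$.

Adding base points defines morphisms
\[
\sigma\colon G_e\times C_m\to G_{e+m},\qquad \bigl((L,V),Y\bigr)\mapsto(L+Y,V).
\]

\subsection{The defect}

For integers $e\geq1$ and $t\geq0$, consider the locally closed set
\[
S_e(t)=\{(A,V)\in G_e\mid (A,V)\text{ is base-point-free and }h^0(K-2A)>t\}.
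\]

\begin{definition}\label{def:defect}
A pair $(a,t)$ of nonnegative integers is \emph{admissible} if $\dim S_e(t)<2a$ for every $e$. The \emph{defect} $\nu(C)$ is the minimum of $4a+t$ over all admissible pairs.
\end{definition}

The pair $(0,g)$ is always admissible, and an admissible pair stays admissible when $t$ is increased. The defect vanishes exactly when every pencil is unobstructed. If the obstructed base-point-free pencils form a family of dimension at most $1$, then $(1,0)$ is admissible and $\nu(C)\leq4$.

\begin{example}\label{ex:excess}
Suppose that $C_{\kbar}$ has a pencil $P$ of degree $e$. For $e\leq D\leq g+1-e$, the family $\sigma(\{P\}\times C_{D-e})$ has dimension $D-e>\rho(D)$. If $e$ is close to $g/3$, then $G_D$ has components of excess dimension until $D$ is close to $2g/3$. If $P$ is not defined over $k$, there is no reason for these components to be. The defect counts $P$ as a single point and ignores the $D-e$ parameters of the base divisor.
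\end{example}

\section{A distinguished component}\label{sec:component}

This section is devoted to Theorem~\ref{thm:component}. In Section~\ref{sec:lefschetz} we determine the cohomology of $G_d$ in low degrees. In Section~\ref{sec:discriminant} we use it to select a connected family of mildly obstructed pencils, and in Section~\ref{sec:proofC} we remove the remaining obstructions.

\subsection{Cohomology in low degrees}\label{sec:lefschetz}

We need the following result in every characteristic, so we include the argument of Fulton and Lazarsfeld \cite{FL}. It assumes nothing about the dimension or the singularities of $G_d$.

\begin{proposition}\label{prop:lefschetz}
If $d\leq g$, then the restriction map $H^j(\GG)\to H^j(G_d)$ is bijective for $j<\rho(d)$.
\end{proposition}

\begin{proof}
\emph{An affine variety.} The bundle of lines in $E$ is $C_{d+n}$. Because $\cL$ is trivial along $\{p\}\times J$, the line bundle $\cO(1)$ on it is that of the divisor $p+C_{d+n-1}$. This divisor is ample, since its pullback to $C^{d+n}$ is ample. So $E^\vee$ is an ample vector bundle. The bundle $F$ is an iterated extension of trivial line bundles, and extensions of ample bundles are ample \cite{Hartshorne}. Hence $E^\vee\otimes F$ is ample.

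Let $\mathbf P$ be the bundle of lines in $\Hom(F,E)=(E^\vee\otimes F)^\vee$. The rule $\varphi\mapsto\tr(u\varphi)$ defines a section of the ample line bundle $\cO_{\mathbf P}(1)$. The open set $\mathbf P^\circ$ on which it does not vanish is therefore affine.

\emph{A correspondence.} Put $N=\dim\GG=g+2r-4$, and let
\[
Y=\{(V,[\varphi])\in\GG\times_J\mathbf P^\circ\mid\operatorname{im}\varphi\subset V\}.
\]
The fiber of $Y$ over $V\in\GG$ is $\{\varphi\in\Hom(F,V)\mid\tr(u\varphi)=1\}$. It is empty if $u|_V=0$, and is an affine space of dimension $2n-1$ otherwise. Thus $Y$ is an affine space bundle over $\GG\setminus G_d$. It has the same cohomology as $\GG\setminus G_d$, and its dimension is $N+2n-1$.

The other projection $\psi\colon Y\to\mathbf P^\circ$ is proper. Its fiber over $[\varphi]$ is $\PP^{r-2}$ if $\varphi$ has rank $1$, a point if $\varphi$ has rank $2$, and empty otherwise. So the support of $R^0\psi_*\Ql$ has dimension at most $N+2n-1$. For $j>0$, the sheaf $R^j\psi_*\Ql$ is supported on the locus of rank $1$, which has dimension at most $g+r+n-2$, and it vanishes for $j>2r-4$. The hypothesis $d\leq g$ says that $r\leq n+1$, so
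\[
(g+r+n-2)+(2r-4)=N+r+n-2\leq N+2n-1.
\]
Artin's theorem and the Leray spectral sequence now give $H^i(\GG\setminus G_d)=H^i(Y)=0$ for $i\geq N+2n$.

\emph{Duality.} The variety $\GG\setminus G_d$ is smooth of dimension $N$. By Poincar\'e duality, $H^j_c(\GG\setminus G_d)=0$ for $j\leq N-2n=\rho(d)$. The long exact sequence of the pair $(\GG,G_d)$ finishes the proof.
\end{proof}

From now on we take $n$ so large that $2(r-1)>\rho(d)$. In degrees less than $\rho(d)$, the cohomology of a fiber $\Gr(2,r)$ of $\GG\to J$ then agrees with the polynomial ring $\Ql[c_1,c_2]$, where $c_i=c_i(U)$ has degree $2i$. For $d\leq g$ and $j<\rho(d)$, we may lift a class from $G_d$ to $\GG$ and restrict it to a fiber. This defines linear maps
\begin{equation}\label{eq:epsilon}
\epsilon\colon H^j(G_d)\longrightarrow\Ql[c_1,c_2].
\end{equation}
They satisfy $\epsilon(\alpha\beta)=\epsilon(\alpha)\epsilon(\beta)$ whenever $\deg\alpha+\deg\beta<\rho(d)$. Since $J$ is connected, the kernel of $\epsilon$ does not depend on the fiber. Since $G_d\subset\GG\to J$ is defined over $k$, this kernel is preserved by $\Aut(\kbar/k)$.

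\subsection{The discriminant}\label{sec:discriminant}

\begin{definition}
The \emph{discriminant} of $G_d$ is the class $\delta_d=c_1(U)^2-4c_2(U)\in H^4(G_d)$.
\end{definition}

\begin{lemma}\label{lem:basepoints}
On $G_e\times C_m$ we have $\sigma^*\delta_{e+m}=\mathrm{pr}_1^*\delta_e$.
\end{lemma}

\begin{proof}
Write $(\cL_e,U_e)$ for the universal pencil of degree $e$, and $\mathcal Y$ for the universal divisor of degree $m$. The morphism $\sigma$ classifies the family of pencils $(\cL_e(\mathcal Y),\mathrm{pr}_1^*U_e)$. This family agrees with the pullback of the universal pencil of degree $e+m$ up to twisting by a line bundle $M$ on $G_e\times C_m$. Hence $\sigma^*U_{e+m}\cong\mathrm{pr}_1^*U_e\otimes M$. The class $c_1^2-4c_2$ is the square of the difference of the Chern roots, so the twist does not change it.
\end{proof}

A class that vanishes on the source of a surjection need not vanish on its image. It does so when it extends to a smooth projective variety. This is the $\ell$-adic form of a result of Deligne \cite[Section 8.2]{HodgeIII}.

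\begin{lemma}\label{lem:weights}
Let $W$ be a smooth projective variety, and let $f\colon B'\to W$ be a morphism from a projective scheme, with image $B$. If $\alpha\in H^j(W)$ and $f^*\alpha=0$, then $\alpha|_B=0$.
\end{lemma}

\begin{proof}
The assertion is that the maps $H^j(W)\to H^j(B)$ and $H^j(W)\to H^j(B')$ have the same rank. Spread everything out over a finitely generated ring. After shrinking the base, these maps are stalks of morphisms of lisse sheaves. We may therefore assume that everything is defined over a finite field. The image of $H^j(W)$ in $H^j(B)$ then has weight $j$, so it suffices to prove the following claim:
\begin{quote}
if $f\colon X'\to X$ is a surjection of projective schemes over a finite field, then $f^*$ is injective on the part of $H^j(X)$ of weight $j$.
\end{quote}
We may assume that $X$ is reduced, and we use induction on $\dim X$. Choose a closed subscheme $X''\subset X'$ that is surjective and generically finite over $X$. Choose a dense open set $O\subset X$ whose preimage $O''\subset X''$ is finite and flat over $O$.

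Let $\beta\in H^j(X)$ have weight $j$, and suppose that $f^*\beta=0$. By induction, $\beta$ vanishes on $X\setminus O$. So it is the image of a class $\beta_0\in H^j_c(O)$ of weight $j$. The pullback of $\beta_0$ to $H^j_c(O'')$ maps to zero in $H^j(X'')$. It therefore comes from $H^{j-1}(X''\setminus O'')$, whose weights are less than $j$, and so it is zero. The trace map shows that $H^j_c(O)\to H^j_c(O'')$ is injective. Hence $\beta_0=0$ and $\beta=0$.
\end{proof}

Fix an admissible pair $(a,t)$ and a degree $d$. Let $\overline S_e$ be the closure of $S_e(t)$ in $G_e$, and put
\begin{equation}\label{eq:B}
B=\bigcup_{e\leq d}\sigma\bigl(\overline S_e\times C_{d-e}\bigr)\subset G_d.
\end{equation}
This set is closed and is preserved by $\Aut(\kbar/k)$.

\begin{lemma}\label{lem:B}
The class $\delta_d^{\,a}$ vanishes on $B$, and every $P\in G_d\setminus B$ satisfies $\ob(P)\leq t$.
\end{lemma}

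\begin{proof}
Since $\dim\overline S_e<2a$, we have $H^{4a}(\overline S_e)=0$. By Lemma~\ref{lem:basepoints}, the pullback of $\delta_d^{\,a}$ to
\[
B'=\coprod_{e\leq d}\overline S_e\times C_{d-e}
\]
is zero. The class $\delta_d^{\,a}$ extends to $\GG$, so Lemma~\ref{lem:weights} shows that it vanishes on $B$.

Now let $P=(A+X,V)$ lie outside $B$. Its moving part lies in none of the sets $S_e(t)$, so $\ob(P)\leq h^0(K-2A)\leq t$.
\end{proof}

Each connected component $\Gamma$ of $G_d\setminus B$ is open in $G_d$. Let $I_\Gamma$ denote the image of the extension-by-zero map $H^{4a}_c(\Gamma)\to H^{4a}(G_d)$.

\begin{proposition}\label{prop:unique}
Suppose that $d\leq g$ and $\rho(d)>8a$. Then exactly one connected component $\Gamma$ of $G_d\setminus B$ satisfies $\epsilon(I_\Gamma)\neq0$. This component is preserved by $\Aut(\kbar/k)$.
\end{proposition}

\begin{proof}
\emph{Existence.} Consider the exact sequence
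\[
\bigoplus_\Gamma H^{4a}_c(\Gamma)\longrightarrow H^{4a}(G_d)\longrightarrow H^{4a}(B).
\]
By Lemma~\ref{lem:B}, the class $\delta_d^{\,a}$ lies in $\sum_\Gamma I_\Gamma$. Since $\epsilon(\delta_d^{\,a})=(c_1^2-4c_2)^a\neq0$, some $\epsilon(I_\Gamma)$ is nonzero.

\emph{Uniqueness.} Let $\Gamma\neq\Gamma'$ be two components, and take $\alpha\in I_\Gamma$ and $\alpha'\in I_{\Gamma'}$. The class $\alpha'$ vanishes on $G_d\setminus\Gamma'$, and in particular on $\Gamma$. Extension by zero from $\Gamma$ is a map of $H^*(G_d)$-modules, so $\alpha\alpha'=0$. As $8a<\rho(d)$, it follows that $\epsilon(\alpha)\epsilon(\alpha')=0$. The ring $\Ql[c_1,c_2]$ is a domain, so one of $\epsilon(I_\Gamma)$ and $\epsilon(I_{\Gamma'})$ is zero.

\emph{Invariance.} The group $\Aut(\kbar/k)$ preserves $B$. It therefore permutes the components $\Gamma$, and it permutes the subspaces $I_\Gamma$ accordingly. It also preserves the kernel of $\epsilon$. By uniqueness, it fixes the distinguished component.
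\end{proof}

\subsection{Proof of Theorem~\ref{thm:component}}\label{sec:proofC}

The component given by Proposition~\ref{prop:unique} is connected, but it may be reducible. We now show that its irreducible components all map into a single irreducible component of $G_{d+t}$.

\begin{lemma}\label{lem:merge}
Let $\Gamma\subset G_d$ be a nonempty connected open set on which $\ob\leq t$. Then
\[
\Omega=(\Gamma\times C_t)\cap\sigma^{-1}\bigl(G^{\mathrm{un}}_{d+t}\bigr)
\]
is nonempty and connected.
\end{lemma}

\begin{proof}
Let $P=(A+X,V)\in\Gamma$. For $Y\in C_t$, the pencil $\sigma(P,Y)$ has base divisor $X+Y$, so
\[
\ob(\sigma(P,Y))=h^0(K-2A-X-Y).
\]
Subtracting a general point lowers a nonzero $h^0$ by one. Since $h^0(K-2A-X)\leq t$, the pencil $\sigma(P,Y)$ is unobstructed for general $Y$.

Thus every fiber of $\Omega\to\Gamma$ is a nonempty open subset of the irreducible variety $C_t$. The map $\Omega\to\Gamma$ is also open. If $\Omega$ were the disjoint union of two nonempty open sets, each fiber would lie in one of them, and their images would disconnect $\Gamma$.
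\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:component}]
Suppose first that $D\geq g+1$. The pencils $(L,V)$ with $h^1(L)=0$ form an open $k$-subscheme of $G_D$. It is a Grassmann bundle over a nonempty open subset of $\Pic^D(C)$, so it has the required properties.

Now let $D\leq g$. Choose an admissible pair $(a,t_0)$ with $4a+t_0=\nu(C)$, and put
\[
d=\lfloor g/2\rfloor+2+4a,\qquad t=D-d.
\]
Then $t\geq t_0$, so $(a,t)$ is admissible. Moreover $d\leq g$ and $\rho(d)\geq8a+1$. Define $B$ by \eqref{eq:B}, and let $\Gamma$ be the component given by Proposition~\ref{prop:unique}.

By Lemmas~\ref{lem:B} and~\ref{lem:merge}, the set $\Omega$ is nonempty and connected. Hence $\sigma(\Omega)$ lies in a single connected component $Z$ of $(G_D^{\mathrm{un}})_{\kbar}$. The group $\Aut(\kbar/k)$ preserves $\Gamma$, so it preserves $\Omega$ and $Z$. Therefore $Z$ is the base change of a connected component of the $k$-scheme $G_D^{\mathrm{un}}$. That component is smooth of dimension $\rho(D)$ and geometrically connected, and so it is geometrically irreducible.
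\end{proof}

\section{Bounds on the gonality}\label{sec:gonality}

It remains to bound the defect and to pass from irreducible components to rational points.

\subsection{Singularities of the theta divisor}

The defect is large only if there are pencils for which $h^0(2A)$ and $h^1(2A)$ are both large. Any line bundle with this property gives a point of high multiplicity on the theta divisor.

\begin{proposition}\label{prop:mu}
Every curve satisfies $\nu(C)\leq3\mu(C)-2$.
\end{proposition}

\begin{proof}
Write $\mu=\mu(C)\geq1$. A line bundle of degree at most $g-1$ is a subsheaf of one of degree $g-1$, so it has at most $\mu$ independent sections.

Let $(A,V)\in S_e(\mu)$. Then $h^0(K-2A)>\mu$, which forces $\deg(K-2A)>g-1$. Hence $\deg 2A<g-1$, and $h^0(2A)\leq\mu$. By \eqref{eq:tangent} and Riemann--Roch,
\[
\dim T_{(A,V)}G_e=2e-g-2+h^0(K-2A)=h^0(2A)-3\leq\mu-3.
\]
So $S_e(\mu)$ is empty or has dimension at most $\mu-3$. Put $a=\lfloor(\mu-1)/2\rfloor$. Since $a\geq0$ and $2a\geq\mu-2$, the pair $(a,\mu)$ is admissible. Therefore $\nu(C)\leq4a+\mu\leq3\mu-2$.
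\end{proof}

\subsection{Rational points}

We prove a bound in terms of the defect, from which the remaining results of the introduction follow.

\begin{proposition}\label{prop:points}
For every $g\geq2$ there is a constant $q_0(g)$ such that, if $k$ is a PAC field or a finite field with more than $q_0(g)$ elements, then every curve $C$ of genus $g$ over $k$ satisfies
\[
\gon_k(C)\leq\lfloor g/2\rfloor+2+\nu(C).
\]
\end{proposition}

\begin{proof}
Take $q_0(g)\geq4g^2$. Then $C$ has a rational point $p$, by Weil's bound or by the definition of a PAC field. Put $D=\lfloor g/2\rfloor+2+\nu(C)$. The divisor $K-(g-2)p$ has degree $g$ and moves in a pencil, so we may assume that $D<g$.

A $k$-point of $G_D$ is a line bundle of degree $D$ on $C$ together with a two-dimensional space of sections, both defined over $k$. The ratio of two independent sections is a nonconstant function of degree at most $D$. So it suffices to show that $G_D(k)\neq\emptyset$. For a PAC field this follows at once from Theorem~\ref{thm:component}.

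Let $k$ be finite. By Theorem~\ref{thm:component}, $G_D$ has a geometrically irreducible component $Z$ defined over $k$, which we give its reduced structure. Tricanonically embedded pointed curves of genus $g$ are parametrized by a scheme of finite type over $\mathbb Z$, and the construction of Section~\ref{sec:pencils} can be carried out over this scheme. Consequently $G_D$ is cut out in some $\PP^M$ by forms of degree at most $\Delta$, where $M$ and $\Delta$ depend only on $g$. By B\'ezout's theorem, $\deg Z\leq\Delta^M$. The Lang--Weil estimate \cite{LW} gives
\[
\bigl|\#Z(\FF_q)-q^{\dim Z}\bigr|\leq c\,q^{\dim Z-1/2},
\]
where $c$ depends only on $M$ and $\deg Z$. Hence $Z$ has a rational point once $q$ is large in terms of $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gonality}]
Combine Propositions~\ref{prop:mu} and~\ref{prop:points}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rho}]
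The curve $C_{\kbar}$ has a linear series of degree $g-1$ and rank $\mu(C)-1$. Its Brill--Noether number is $g-\mu(C)^2$, so $\mu(C)\leq\sqrt{g+R}$. Now apply Theorem~\ref{thm:gonality}.
\end{proof}

\begin{remark}\label{rem:remaining}
Proposition~\ref{prop:points} restricts any curve of large gonality. Let $k$ be as in that proposition, and suppose that $\gon_k(C)>\lfloor g/2\rfloor+2+6m$ for an integer $m\geq0$. Then the pair $(m,2m)$ is not admissible. So $C_{\kbar}$ carries a family of base-point-free pencils $(A,V)$ of dimension at least $2m$, all of which satisfy $h^0(K-2A)>2m$. Curves with such families and with $m$ proportional to $g$ do exist; hyperelliptic curves are the simplest examples. To obtain the bound $(1/2+o(1))g$ for all curves, one would have to treat every curve of this kind, and the argument given here does not do so.
\end{remark}

\end{document}
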